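\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ev}{ev}

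\begin{document}
\title[Hall algebras over arbitrary fields]{Hall algebras of extriangulated categories\\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall algebras of extriangulated categories have been defined by counting over a finite field. We work over an arbitrary field. For any extriangulated category with finite dimensional morphism and extension spaces, we prove that the extensions with a prescribed middle term form a constructible set, and that these sets satisfy a motivic associativity formula. No enhancement is needed. We obtain an associative motivic Hall algebra whenever any two objects have finitely many middle terms. For algebraic extriangulated categories we remove this restriction by using families of objects. No condition on higher or negative extensions is imposed.
\end{abstract}

\maketitle

\section{Introduction}
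The multiplication of a Hall algebra records how many extensions of one object by another have a given middle term. Ringel \cite{Ri} realized the positive parts of quantum groups in this way. The construction was carried over to exact categories by Hubery \cite{Hu}, and to triangulated categories with bounded negative extensions by To\"en \cite{To} and Xiao and Xu \cite{XX}. Bridgeland \cite{Br} treated the $2$-periodic case by adjoining a torus.

Exact and triangulated categories are both extriangulated in the sense of Nakaoka and Palu \cite{NP}. Wang, Wei and Zhang \cite[Theorem 4.2]{WWZ} proved that a right locally homologically finite extriangulated category has an associative Hall algebra. Recently, Chen, Ding and Xu \cite[Theorem 1.2]{CDX} removed the homological finiteness by adjoining a quantum torus, and they also treated pretriangulated categories. All these results rest on counting, and the last two assume that the ground field is finite.

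Over an infinite field, cardinalities have to be replaced by classes of varieties. This was done by Joyce \cite{Jo} for abelian categories equipped with moduli stacks, by Kontsevich and Soibelman \cite{KS} for ind-constructible $A_\infty$-categories with bounded negative extensions, and by Fang, Lan and Xiao \cite{FLX} for $2$-periodic complexes. In these works the geometry comes with the category. This leads us to ask whether the finite field can be removed from the theorems of \cite{WWZ} and \cite{CDX}.

In this paper, we prove the following for an extriangulated category $\C$ over any field, with finite dimensional $\Hom$- and $\E$-spaces.
\begin{enumerate}
\item The set $\E(Y,X)_L$ of extensions with middle term $L$ is always constructible (Theorem \ref{cons}). The associativity formula with both intermediate objects fixed always holds motivically (Theorem \ref{formula}).
\item If $\C$ is \emph{discrete}, i.e., each $\E(Y,X)$ has finitely many middle terms, then the classes of these sets, refined by the labels of \cite{CDX}, define an associative algebra (Theorem \ref{disc}). Discreteness says exactly that the Hall product is a finite sum. It is automatic over a finite field, where we recover \cite[Theorem 4.2]{WWZ} and the algebra of \cite[Theorem 1.2(2)]{CDX}.
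\item If $\C$ is algebraic, then it has an associative motivic Hall algebra, whether or not it is discrete (Theorem \ref{alg}). This covers all exact categories, as well as stable categories, root categories and cluster categories.
\end{enumerate}
In (2) and (3), the torus can be omitted when $\C$ is right locally homologically finite. If $\C$ is neither discrete nor algebraic, we prove (1) but do not construct an algebra.

Without an enhancement there are two difficulties. First, the axioms do not say how the middle term varies with the extension, so the structure constants need not even make sense. A related constructibility property appears as a hypothesis in the work of Palu \cite{Pa}. We express the multiplicities in the middle term by a Toda bracket, and prove that this bracket is a cubic polynomial modulo the radical. Secondly, we do not know that $\E$-triangles can be chosen constructibly, so $\rm(ET4)$ cannot be applied in families. We choose inflations and deflations separately, and use $\rm(ET4)$ only to show that a certain linear system has a generic solution. The labels, the exponent in the twisted product, and the idea of parametrizing both sides of the associativity formula by one extension space are taken from \cite{CDX}.

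Section 2 contains the facts that we need on extriangulated categories and constructible sets. We prove the constructibility in Section 3 and the associativity formula in Section 4. The motivic Hall algebras are defined in Section 5. Sections 6 and 7 deal with the discrete and the algebraic cases, and Section 8 compares our algebras with the known ones.

Throughout, $k$ is an arbitrary field, and $\C$ is an essentially small Krull--Schmidt $k$-linear extriangulated category. We assume that $\E$ is $k$-bilinear, and that all the spaces $(X,Y):=\Hom(X,Y)$ and $\E(X,Y)$ are finite dimensional. Dimensions and ranks are taken over $k$. We write $L_\delta$ for a middle term of an extension $\delta$, and $\rad$ for the radical of $\C$.

\section{Preliminaries}
Let $X\stackrel{f}{\longrightarrow}L\stackrel{g}{\longrightarrow}Y\stackrel{\delta}{\dashrightarrow}$ be an $\E$-triangle. We call $f$ an \emph{inflation of $\delta$} and $g$ a \emph{deflation of $\delta$}. By \cite[Corollary 3.12]{NP}, there are exact sequences
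\begin{gather*}
(-,X)\to(-,L)\to(-,Y)\xrightarrow{\delta_\sharp}\E(-,X)\xrightarrow{f_*}\E(-,L)\xrightarrow{g_*}\E(-,Y),\\
(Y,-)\to(L,-)\to(X,-)\xrightarrow{\delta^\sharp}\E(Y,-)\xrightarrow{g^*}\E(L,-)\xrightarrow{f^*}\E(X,-),
\end{gather*}
where $\delta_\sharp(a)=a^*\delta$ and $\delta^\sharp(b)=b_*\delta$. We use them without further mention.

\begin{lemma}[{\cite[Proposition 1.20]{LN}}]\label{LN}
Let $A\stackrel{x}{\longrightarrow}B\longrightarrow C\stackrel{\theta}{\dashrightarrow}$ be an $\E$-triangle, let $a:A\to D$ be a morphism, and let $D\stackrel{d}{\longrightarrow}E\stackrel{e}{\longrightarrow}C$ realize $a_*\theta$. Then there is an $\E$-triangle
$$A\xrightarrow{(-a~x)^T}D\oplus B\xrightarrow{(d~h)}E\stackrel{e^*\theta}{\dashrightarrow}.$$
\end{lemma}

\begin{lemma}\label{gen}
Let $\delta\in\E(Y,X)$ and $L\cong L_\delta$. The inflations $X\to L$ of $\delta$ are exactly the generators of the $\End L$-module $\{f\in(X,L)\mid f_*\delta=0\}$. The dual statement holds for deflations.
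\end{lemma}
\begin{proof}
An inflation $f_0$ is a generator. If $lf_0$ is another generator, then $(\End L)l+J=\End L$, where $J$ is the annihilator of $f_0$. Since $\End L$ is semilocal, $l+J$ contains a unit by Bass' theorem \cite[(20.9)]{La}. So $lf_0$ is an inflation of $\delta$.
\end{proof}

Let $K$ be the split Grothendieck group of $\C$ and $K^*=\Hom_\ZZ(K,\ZZ)$. Put $D_\delta=\im\delta_\sharp$ and $D^\delta=\im\delta^\sharp$, and set
$$\partial\delta=[X]+[Y]-[L_\delta],\qquad p_\delta(T)=\dim D_\delta(T),\qquad m_\delta(T)=\dim D^\delta(T).$$
As in \cite{CDX}, up to a sign, the \emph{label} of $\delta$ is $\gamma_\delta=(\partial\delta,p_\delta,m_\delta)\in K\oplus K^*\oplus K^*$. The labels generate a subgroup $\Gamma$, whose elements we write as $\alpha=(\partial\alpha,p_\alpha,m_\alpha)$. Over a finite field, the following additivity and reciprocity go back to \cite{CDX}. We give proofs valid over any field.

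\begin{lemma}\label{label}
$(1)$ Let $\ve\in\E(L,Z)$ and $f\in(X,L)$, and let $f'$ be an inflation of $\eta=f^*\ve$. Then $\gamma_\ve=\gamma_\eta+\gamma_{f'_*\ve}$. Dually, if $g$ is a deflation of $\delta=g'_*\ve'$, then $\gamma_{\ve'}=\gamma_\delta+\gamma_{g^*\ve'}$.

$(2)$ For any $\alpha,\beta\in\Gamma$, we have $p_\alpha(\partial\beta)=m_\beta(\partial\alpha)$.
\end{lemma}
\begin{proof}
(1) Put $\mu=f'_*\ve$. The dual of Lemma \ref{LN} gives $L_\mu\cong X\oplus L_\ve$, so $\partial\ve=\partial\eta+\partial\mu$. The map $f'_*:D_\ve\to D_\mu$ is surjective with kernel $D_\eta$. The map $f^*:D^\ve\to D^\eta$ is surjective, and it kills $h_*\ve$ if and only if $h$ factors through $f'$. So its kernel is $D^\mu$.

(2) Let $X\to L\to Y$ realize $\delta$, and let $A\to B\to C$ realize $\theta$. Consider the complexes
$$D^\theta(X)\to D^\theta(L)\to D^\theta(Y),\qquad D_\delta(C)\to D_\delta(B)\to D_\delta(A).$$
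The two conflations give the first three terms of projective resolutions of the functors $D_\delta$ and $D^\theta$. Hence both complexes have homology $D_\delta\otimes_\C D^\theta$ on the right and ${\rm Tor}_1^\C(D_\delta,D^\theta)$ in the middle. On the left, both have homology $D^\theta(X)\cap D_\delta(C)\subseteq\E(C,X)$. Taking Euler characteristics gives $m_\theta(\partial\delta)=p_\delta(\partial\theta)$, and (2) follows by bilinearity.
\end{proof}

A \emph{constructible set} is a finite Boolean combination of zero sets of polynomials in some $k^n$. By a \emph{partition} we mean a finite partition into constructible subsets. A map of constructible sets is \emph{constructible} if, on each piece of some partition, it is given by rational functions with nowhere vanishing denominators. A function to $\ZZ$ is constructible if it is constant on the pieces of some partition.

Consider the Grothendieck ring of constructible sets, taken up to constructible isomorphism, with $[S]=\sum[S_i]$ for a partition and $[S][S']=[S\times S']$. Let $\M_k$ be its localization at $\LL=[k]$. If $k$ is algebraically closed, then $\M_k=K_0({\rm Var}_k)[\LL^{-1}]$. If $k=\mathbb F_q$, then $\M_k=\ZZ[q^{-1}]$ and $[S]=|S|$. For a constructible function $n:S\to\ZZ$, we set
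$$\int_S\LL^{n}=\sum_j\LL^j\,[n^{-1}(j)].$$

A \emph{bundle} $V$ over $S$ is a collection of vector spaces $(V_s)_{s\in S}$ of constructible dimension, equipped with bases up to a constructible change of basis. Its total space is a constructible set. Sections and multilinear maps of bundles are called constructible if their coordinates are.

\begin{lemma}\label{lin}
$(1)$ The kernel, image and cokernel of a constructible linear map $\phi:V\to V'$ are bundles, and $V\cong\Ker\phi\oplus\im\phi$ over $\im\phi$. For a constructible section $v'$ of $V'$, the locus where $\phi(v)=v'$ is solvable is constructible, and there is a constructible solution over it.

$(2)$ Let $V\times V'\to V''$ be a constructible bilinear map. Call $v\in V_s$ \emph{generic} if the induced map $V'_s\to V''_s$ is surjective. Then the locus where $V_s$ has a generic element is constructible, and over it $V$ has a constructible section consisting of generic elements.
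\end{lemma}
\begin{proof}
Part (1) is Gaussian elimination. For (2), we may assume that the dimensions are constant and that the coordinates of the bilinear map are rational functions without poles on $S$. For each coordinate vector $v$, the set $U_v$ of points where $v$ is generic is Zariski open in $S$. The locus in question is $\bigcup_vU_v$. Since $S$ is noetherian, finitely many $U_v$ cover it. This gives a piecewise constant generic section.
\end{proof}

\section{Constructibility of middle terms}
In this section, we fix $X,Y\in\C$ and study the sets
$$\E(Y,X)_L=\{\delta\in\E(Y,X)\mid L_\delta\cong L\},\qquad \E(Y,X)_{L,\gamma}=\{\delta\in\E(Y,X)_L\mid\gamma_\delta=\gamma\}.$$

Let $T$ be indecomposable and $\Delta=\End T/\rad\End T$. Denote by $\mult_T(W)$ the multiplicity of $T$ as a direct summand of $W$. For $\delta\in\E(Y,X)$, we set
$$P_\delta=\{a\in\rad(T,Y)\mid a^*\delta=0\},\qquad I_\delta=\{b\in\rad(X,T)\mid b_*\delta=0\}.$$
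Let $X\stackrel{f}{\longrightarrow}L_\delta\stackrel{g}{\longrightarrow}Y$ realize $\delta$. Given $a\in P_\delta$ and $b\in I_\delta$, choose $\tilde a:T\to L_\delta$ and $\tilde b:L_\delta\to T$ with $g\tilde a=a$ and $\tilde bf=b$. Let $\omega(b,\delta,a)\in\Delta$ be the class of $\tilde b\tilde a$. Other choices change $\tilde b\tilde a$ by an element of $b(T,X)+(Y,T)a\subseteq\rad\End T$. So $\omega$ is well defined, and it is bilinear in $(b,a)$.

\begin{lemma}\label{cubic}
On the set $V=\{(b,\delta,a)\mid \delta\in\E(Y,X),\ b\in I_\delta,\ a\in P_\delta\}$, the map $\omega$ is given by a polynomial of degree at most three.
\end{lemma}
\begin{proof}
Let $R_d$ be the finite dimensional space of functions $V\to k$ given by polynomials of degree at most $d$. For an object $W$, the object $W\otimes R_d$ is a direct sum of copies of $W$, and
$$\E(W\otimes R_d,W'\otimes R_{d'})=\E(W,W')\otimes\Hom_k(R_d,R_{d'}).$$
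The same holds for morphisms. The three coordinate maps on $V$ are elements of $\rad(X,T)\otimes R_1$, $\E(Y,X)\otimes R_1$ and $\rad(T,Y)\otimes R_1$. Letting $R_1$ act by multiplication, we obtain
$$\mathbf a:T\to Y\otimes R_1,\qquad \mathbf d\in\E(Y\otimes R_1,X\otimes R_2),\qquad \mathbf b:X\otimes R_2\to T\otimes R_3,$$
and $\mathbf a$ is radical. Since the functions $a^*\delta$ and $b_*\delta$ vanish on $V$, we have $\mathbf a^*\mathbf d=0$ and $\mathbf b_*\mathbf d=0$. Realize $\mathbf d$ by
$$X\otimes R_2\stackrel{\mathbf f}{\longrightarrow}N\stackrel{\mathbf g}{\longrightarrow}Y\otimes R_1,$$
and choose $\tilde{\mathbf a}$ and $\tilde{\mathbf b}$ with $\mathbf g\tilde{\mathbf a}=\mathbf a$ and $\tilde{\mathbf b}\mathbf f=\mathbf b$. Then $\tilde{\mathbf b}\tilde{\mathbf a}\in\End T\otimes R_3$. We claim that this polynomial represents $\omega$.

Fix $(b,\delta,a)\in V$, and denote by $\ev$ the morphisms $W\otimes R_d\to W$ given by evaluation at this point. Then
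$$\ev\circ\,\mathbf a=a,\qquad \ev_*\mathbf d=\ev^*\delta,\qquad \ev\circ\,\mathbf b=b\circ\ev.$$
By $\rm(ET2)$, there is $e:N\to L_\delta$ with $e\mathbf f=f\circ\ev$ and $ge=\ev\circ\,\mathbf g$. So we may take $\tilde a=e\tilde{\mathbf a}$. For any choice of $\tilde b$, we have $(\tilde be-\ev\circ\,\tilde{\mathbf b})\mathbf f=0$. Hence $\tilde be-\ev\circ\,\tilde{\mathbf b}=t\mathbf g$ for some $t$, and
$$\tilde b\tilde a-\ev\circ\,\tilde{\mathbf b}\tilde{\mathbf a}=t\mathbf a\in\rad\End T.$$
This proves the claim.
\end{proof}

\begin{proposition}\label{mult}
The function $\delta\mapsto\mult_T(L_\delta)$ is constructible on $\E(Y,X)$.
\end{proposition}
\begin{proof}
Put $F=(T,-)/\rad(T,-)$ and $F'=(-,T)/\rad(-,T)$. Composition makes $F(W)$ and $F'(W)$ dual vector spaces over $\Delta$, of $\Delta$-dimension $\mult_T(W)$. With $H=\Ker F(g)/\im F(f)$, we therefore have
$$\mult_T(L_\delta)\dim\Delta=\rk F(g)+\rk F'(f)+\dim H.$$
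The space $\im F(g)$ is the image of $\{a\in(T,Y)\mid a^*\delta=0\}$ in $F(Y)$. So $\rk F(g)$ is constructible by Lemma \ref{lin}(1). Dually, so is $\rk F'(f)$.

The rule $a\mapsto\tilde a$ induces a linear surjection $P_\delta\to H$. The classes of all the morphisms $\tilde b$, with $b\in I_\delta$, form the space $\Ker F'(f)$, which is the annihilator of $\im F(f)$. So $a$ maps to zero in $H$ if and only if $\omega(b,\delta,a)=0$ for all $b\in I_\delta$. Thus $\dim H$ is the rank of the map $P_\delta\to\Hom_k(I_\delta,\Delta)$ defined by $\omega$. By Lemma \ref{cubic}, this is a constructible map of bundles over $\E(Y,X)$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{cons}
For any $X,Y,L\in\C$, the set $\E(Y,X)_L$ is constructible. Its subsets $\E(Y,X)_{L,\gamma}$ are constructible, and only finitely many of them are nonempty.
\end{theorem}
\begin{proof}
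Let $\theta\in\E(Y,X^n)$ be an extension whose components form a basis of $\E(Y,X)$, and realize it by $X^n\stackrel{x}{\longrightarrow}U\longrightarrow Y$. The coordinates of $\delta$ define a morphism $a_\delta:X^n\to X$, linear in $\delta$, with $(a_\delta)_*\theta=\delta$. Lemma \ref{LN} gives a conflation
\begin{equation}\label{univ}
X^n\xrightarrow{(-a_\delta~x)^T}X\oplus U\xrightarrow{(f~h)}L_\delta,
\end{equation}
where $f$ is an inflation of $\delta$. Applying $\E(-,X)$, we see that the image of $f^*:\E(L_\delta,X)\to\E(X,X)$ is $\{\eta\mid a_\delta^*\eta\in x^*\E(U,X)\}$. Hence
$$\dim\E(L_\delta,X)=\dim\E(Y,X)-m_\delta(X)+\rk f^*$$
is a constructible function of $\delta$.

Let $\Sigma$ be the set of $\delta$ such that $\dim\E(L_\delta,X)=\dim\E(L,X)$ and $\mult_T(L_\delta)=\mult_T(L)$ for every indecomposable summand $T$ of $L\oplus X\oplus U$. It contains $\E(Y,X)_L$, and it is constructible by Proposition \ref{mult}. If $\delta\in\Sigma$, then $L_\delta\cong L\oplus Q$, where $\E(Q,X)=0$ and $Q$ has no nonzero summand in common with $X\oplus U$. By \eqref{univ}, the inclusion $Q\to L_\delta$ lifts to $X\oplus U$. So $Q$ is a summand of $X\oplus U$, and $Q=0$. Thus $\Sigma=\E(Y,X)_L$.

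By Lemmas \ref{gen} and \ref{lin}(2), we can choose an inflation $f_\delta:X\to L$ and a deflation $g_\delta:L\to Y$ of $\delta$, constructibly in $\delta\in\E(Y,X)_L$. Consider a piece on which both are given by rational functions. For any object $T$, we have
$$p_\delta(T)+\rk(T,g_\delta)=\dim(T,Y),\qquad m_\delta(T)+\rk(f_\delta,T)=\dim(X,T).$$
The four ranks on the left are lower semicontinuous on the piece, so they are locally constant. Hence $\gamma_\delta$ is constant on each of its finitely many Zariski connected components.
\end{proof}

\section{The associativity formula}
In order to treat single objects and families together, we use the following variant of the ind-constructible categories of \cite{KS}.

\begin{definition}
An \emph{atlas} of $\C$ is a set of maps $S_i\to{\rm Ob}\,\C$ from constructible sets, called \emph{charts}, together with bundle structures on the spaces $\Hom$ and $\E$ over each $S_i\times S_j$. We require that the charts meet every isomorphism class, and that composition and the two actions of morphisms on $\E$ be constructible.

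A \emph{family} $X=(X_s)_{s\in S}$ is given by a partition of $S$ and a constructible map from each piece to some $S_i$. Two families $X,Y$ over $S$ determine bundles $(X,Y)$ and $\E(Y,X)$ over $S$. The atlas is \emph{complete} if, for every constructible section $\delta$ of such a bundle $\E(Y,X)$, there is a family $L$ with $L_s\cong L_{\delta_s}$ for all $s$.
\end{definition}

Every $\C$ has the \emph{trivial atlas}, with a one-point chart for each isomorphism class. Its families are piecewise constant. In the rest of this section the atlas is arbitrary.

\begin{lemma}\label{choose}
Let $X,Y,L$ be families over $S$.

$(1)$ The locus where $X_s\cong Y_s$ is constructible, and over it $(X,Y)$ has a constructible section consisting of isomorphisms.

$(2)$ Let $\delta$ be a constructible section of $\E(Y,X)$ with $L_{\delta_s}\cong L_s$ for all $s$. Then there is a constructible section $f$ of $(X,L)$ such that each $f_s$ is an inflation of $\delta_s$. The same holds for deflations.
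\end{lemma}
\begin{proof}
A morphism $X_s\to Y_s$ is invertible if and only if the induced maps $(Y_s,X_s)\to\End X_s$ and $(Y_s,X_s)\to\End Y_s$ are surjective. So (1) follows from Lemma \ref{lin}(2). Part (2) follows in the same way from Lemma \ref{gen}.
\end{proof}

An inflation and a deflation chosen in this way need not form a conflation. The next proposition does not require them to.

\begin{proposition}\label{key}
Let $X,Y,Z,L,L'$ be families over $S$. Let $\delta$, $\eta$, $f$ and $g'$ be constructible sections of $\E(Y,X)$, $\E(X,Z)$, $(X,L)$ and $(L',X)$ such that, at each point, $f$ is an inflation of $\delta$ and $g'$ is a deflation of $\eta$. Set
$$A_s=\{\ve\in\E(L_s,Z_s)\mid f_s^*\ve=\eta_s\},\qquad B_s=\{\ve'\in\E(Y_s,L'_s)\mid (g'_s)_*\ve'=\delta_s\}.$$
Then $A_s$ and $B_s$ are nonempty on the same constructible subset $S^\circ$. Over $S^\circ$ there are constructible, fibrewise affine surjections
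$$A\longleftarrow\E(Y,Z)\longrightarrow B,$$
with fibres of dimensions $m_\delta(Z)$ and $p_\eta(Y)$ respectively, such that the images $\ve,\ve'$ of any element satisfy
\begin{equation}\label{same}
L_\ve\cong L_{\ve'}\qquad\text{and}\qquad\gamma_\delta+\gamma_\ve=\gamma_\eta+\gamma_{\ve'}.
\end{equation}
\end{proposition}
\begin{proof}
We first work at one point and omit $s$. Choose $\E$-triangles
$$X\stackrel{f}{\longrightarrow}L\stackrel{g_0}{\longrightarrow}Y\stackrel{\delta}{\dashrightarrow},\qquad Z\stackrel{f'_0}{\longrightarrow}L'\stackrel{g'}{\longrightarrow}X\stackrel{\eta}{\dashrightarrow}.$$
Given $\ve\in A$, apply $\rm(ET4)^{op}$ to $\ve$ and $\delta$, and identify the resulting realization of $f^*\ve=\eta$ with the one above. We obtain $\ve'\in B$ such that
\begin{equation}\label{oct}
(f'_0)_*\ve=g_0^*\ve'.
\end{equation}
Dually, $\rm(ET4)$ shows that $B\neq\emptyset$ implies $A\neq\emptyset$. With Lemma \ref{lin}(1), this proves the first assertion.

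Call $(g,f')\in(L,Y)\oplus(Z,L')$ \emph{admissible} if $g$ is a deflation of $\delta$ with $gf=0$, and $f'$ is an inflation of $\eta$ with $g'f'=0$. For example, $(g_0,f'_0)$ is admissible. For an admissible pair, $g^*:\E(Y,Z)\to\E(L,Z)$ has kernel $D^\delta(Z)$, and its image lies in $\Ker f^*=\im g_0^*$. Since $g_0^*$ has the same kernel, this inclusion is an equality. Dually, $f'_*:\E(Y,Z)\to\E(Y,L')$ has kernel $D_\eta(Y)$ and image $\Ker g'_*$. Consequently the subspace
$$U=g^*f'_*\E(Y,Z)=f'_*(\Ker f^*)=g^*(\Ker g'_*)$$
of $\E(L,L')$ depends neither on $g$ nor on $f'$. By \eqref{oct}, for any $\ve_0\in A$ and $\ve'_0\in B$, the pair $(g,f')=(g_0,f'_0)$ satisfies
\begin{equation}\label{U}
f'_*\ve_0-g^*\ve'_0\in U.
\end{equation}

Now let $s$ vary in $S^\circ$. By Lemma \ref{gen}, the admissible pairs are the solutions of the linear system
\begin{equation}\label{sys}
g^*\delta=0,\qquad gf=0,\qquad f'_*\eta=0,\qquad g'f'=0
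\end{equation}
for which the map
$$\End L\oplus\End L'\to\Ker(\delta_\sharp)_L\oplus\Ker(\eta^\sharp)_{L'},\qquad(l,l')\mapsto(gl,l'f')$$
is surjective. Lemma \ref{lin}(2) provides a constructible admissible pair, so $U$ is a subbundle of $\E(L,L')$. Choose constructible sections $\ve_0$ of $A$ and $\ve'_0$ of $B$. Then \eqref{U} is also a constructible linear condition on $(g,f')$. The subbundle defined by \eqref{U} and \eqref{sys} contains an admissible pair in every fibre. Using Lemma \ref{lin}(2) again, we obtain a constructible admissible pair $(g,f')$ satisfying \eqref{U}.

Choose a constructible section $\zeta_0$ of $\E(Y,Z)$ with $f'_*\ve_0-g^*\ve'_0=g^*f'_*\zeta_0$. For $\zeta\in\E(Y,Z)$, put
$$\ve=\ve_0+g^*\zeta,\qquad \ve'=\ve'_0+f'_*(\zeta_0+\zeta).$$
These maps are onto $A$ and $B$, and their fibres have the stated dimensions. Moreover, $f'_*\ve=g^*\ve'$. Hence $\gamma_\ve-\gamma_\eta=\gamma_{\ve'}-\gamma_\delta$ by Lemma \ref{label}(1). The first component of this equality says that $[L_\ve]=[L_{\ve'}]$ in $K$. Since $\C$ is Krull--Schmidt, we get \eqref{same}.
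\end{proof}

Let $X,Y,Z,L,L',M$ be objects. By Theorem \ref{cons} and Lemma \ref{choose}(2), we can choose constructibly an inflation $f_\delta$ of each $\delta\in\E(Y,X)_L$ and a deflation $g'_\eta$ of each $\eta\in\E(X,Z)_{L'}$. Then the sets
\begin{align*}
\mathcal A&=\{(\delta,\ve)\in\E(Y,X)_L\times\E(L,Z)_M\mid f_\delta^*\ve\in\E(X,Z)_{L'}\},\\
\mathcal B&=\{(\eta,\ve')\in\E(X,Z)_{L'}\times\E(Y,L')_M\mid (g'_\eta)_*\ve'\in\E(Y,X)_L\}
\end{align*}
are constructible. The following is the motivic counterpart of \cite[Proposition 4.7]{WWZ} and \cite[Proposition 2.4]{CDX}. It needs no further assumption on $\C$.

\begin{theorem}\label{formula}
For any $X,Y,Z,L,L',M\in\C$, we have
$$\int_{\mathcal A}\LL^{m_\delta(Z)}=\int_{\mathcal B}\LL^{p_\eta(Y)}.$$
\end{theorem}
\begin{proof}
Apply Proposition \ref{key} to the trivial atlas and $S=\E(Y,X)_L\times\E(X,Z)_{L'}$. By \eqref{same}, the sets $\mathcal A$ and $\mathcal B$ have the same preimage in $S^\circ\times\E(Y,Z)$. By Lemma \ref{lin}(1), each side is the class of this preimage.
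\end{proof}

\section{Motivic Hall algebras of extriangulated categories}
In this section, we fix a complete atlas of $\C$.

A \emph{labelled family} $(S,X,\alpha)$ consists of a family $X$ over $S$ and a map $\alpha:S\to\Gamma$. We require $\alpha$ to be a finite $\ZZ$-linear combination of maps $s\mapsto\gamma_{\theta_s}$, where each $\theta$ is a constructible section of the bundle of extensions between two families over $S$. For objects $X,Y$ and $\alpha,\beta\in\Gamma$, we use the exponent of \cite{CDX}:
$$\hat c(X,\alpha;Y,\beta)=m_\beta(X)+p_\alpha(Y)+p_\alpha(\partial\beta).$$
On labelled families it is an integral combination of ranks of constructible linear maps, so it is constructible.

\begin{definition}\label{def}
The \emph{motivic Hall algebra} $\widehat\HH(\C)$ is the $\M_k$-module generated by the symbols $[S,X,\alpha]$ of labelled families, subject to the following relations.
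\begin{enumerate}
\item[(a)] $[S,X,\alpha]=\sum_i[S_i,X,\alpha]$ for each partition $(S_i)$ of $S$.
\item[(b)] $[S'\times S,X,\alpha]=[S']\,[S,X,\alpha]$, where the left side is pulled back from $S$.
\item[(c)] $[S,X,\alpha]=[S',X',\alpha']$ if there is a constructible isomorphism $\phi:S\to S'$ with $X_s\cong X'_{\phi(s)}$ and $\alpha_s=\alpha'_{\phi(s)}$ for all $s$.
\end{enumerate}
Write $\int_S\LL^{n}\langle X,\alpha\rangle=\sum_j\LL^j[n^{-1}(j),X,\alpha]$. The multiplication is
\begin{equation}\label{prod}
[S_1,X,\alpha]*[S_2,Y,\beta]=\int_{\delta\in\E(Y,X)}\LL^{\hat c(X,\alpha;Y,\beta)}\langle L_\delta,\alpha+\beta+\gamma_\delta\rangle,
\end{equation}
where $\delta$ runs over the total space of the bundle $\E(Y,X)$ over $S_1\times S_2$.
\end{definition}

There is also a version without labels. A \emph{weight} is an integer valued function $c$ on pairs of isomorphism classes such that, for every $\delta\in\E(Y,X)$ and every $T$,
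\begin{equation}\label{weight}
\begin{split}
c(T,L_\delta)&=c(T,X)+c(T,Y)+m_\delta(T),\\
c(L_\delta,T)&=c(X,T)+c(Y,T)+p_\delta(T).
\end{split}
\end{equation}
If $c$ is constructible on families, we define $\HH_c(\C)$ as above, omitting all labels and replacing $\hat c$ by $c(X,Y)$.

Suppose that $\C$ is \emph{right locally homologically finite}, i.e., $\sum_{i>0}\dim\E^i(Y,X)<\infty$ for all $X,Y$. By \cite[Theorem 3.5]{GNP}, the exact sequences of Section 2 continue to the right with the higher extensions $\E^i$. So
\begin{equation}\label{euler}
c(X,Y)=\sum_{i>0}(-1)^i\dim\E^i(Y,X)
\end{equation}
is a weight. Similarly, $-\dim(Y,X)$ is a weight on an exact category, and $-\sum_{i\le0}(-1)^i\dim(Y,X[i])$ is a weight on a triangulated category whenever these sums are finite.

\begin{theorem}\label{main}
For any complete atlas, $\widehat\HH(\C)$ is an associative unital $\M_k$-algebra. So is $\HH_c(\C)$, for any weight $c$ which is constructible on families.
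\end{theorem}

We first check that the definition makes sense.

\begin{lemma}
The multiplication \eqref{prod} is well defined.
\end{lemma}
\begin{proof}
By completeness, the objects $L_\delta$ can be represented by a family. By (c), its choice is irrelevant. The right side of \eqref{prod} respects (a) and (b) in each factor. Suppose that one factor is changed as in (c). By Lemma \ref{choose}(1), the pointwise isomorphisms can be chosen constructibly. They induce an isomorphism of the bundles of extensions which preserves middle terms, labels and $\hat c$. So the product is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The unit is $[{\rm pt},0,0]$. Let $z$, $x$ and $y$ be the symbols of labelled families $(Z,\kappa)$, $(X,\alpha)$ and $(Y,\beta)$. Pull these back to the product of the three bases, and put
$$c_0=\hat c(Z,\kappa;X,\alpha)+\hat c(Z,\kappa;Y,\beta)+\hat c(X,\alpha;Y,\beta),\qquad\lambda=\kappa+\alpha+\beta.$$
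For $\delta\in\E(Y,X)$ and $\eta\in\E(X,Z)$, we have
\begin{align*}
\hat c(X,\alpha;Y,\beta)+\hat c(Z,\kappa;L_\delta,\alpha+\beta+\gamma_\delta)&=c_0+m_\delta(Z)-p_\kappa(\partial\delta)+p_\kappa(\partial\delta),\\
\hat c(Z,\kappa;X,\alpha)+\hat c(L_\eta,\kappa+\alpha+\gamma_\eta;Y,\beta)&=c_0+p_\eta(Y)-m_\beta(\partial\eta)+p_\eta(\partial\beta).
\end{align*}
In each line the last two terms cancel, in the second by Lemma \ref{label}(2). Let $L$ and $L'$ be families representing $L_\delta$ and $L_\eta$ over the total spaces of $\E(Y,X)$ and $\E(X,Z)$. Then
\begin{align*}
z*(x*y)&=\int_{\delta,\ \ve\in\E(L,Z)}\LL^{c_0+m_\delta(Z)}\langle L_\ve,\lambda+\gamma_\delta+\gamma_\ve\rangle,\\
(z*x)*y&=\int_{\eta,\ \ve'\in\E(Y,L')}\LL^{c_0+p_\eta(Y)}\langle L_{\ve'},\lambda+\gamma_\eta+\gamma_{\ve'}\rangle.
\end{align*}
By Lemma \ref{choose}(2), choose a constructible inflation $f$ of $\delta$ over $\E(Y,X)$ and a constructible deflation $g'$ of $\eta$ over $\E(X,Z)$. Let $S$ be the total space of $\E(Y,X)\oplus\E(X,Z)$. Setting $\eta=f^*\ve$, respectively $\delta=g'_*\ve'$, identifies the two domains of integration with the sets $A$ and $B$ of Proposition \ref{key}. By that proposition, Lemma \ref{lin}(1) and the relations (a)--(c), both products are equal to
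$$\int_{\zeta\in\E(Y,Z)|_{S^\circ}}\LL^{c_0}\langle L_\ve,\lambda+\gamma_\delta+\gamma_\ve\rangle,$$
where $\ve$ is the image of $\zeta$ in $A$. For $\HH_c(\C)$, the same two exponents $c_0+m_\delta(Z)$ and $c_0+p_\eta(Y)$ result from \eqref{weight}, and the rest of the proof is unchanged.
\end{proof}

\begin{remark}
By Lemma \ref{choose}(1), each object $L$ defines an $\M_k$-linear form $[S,X,\alpha]\mapsto[\{s\mid X_s\cong L\}]$. Hence the symbols $[{\rm pt},L,0]$ of pairwise non-isomorphic objects are linearly independent over $\M_k$. The same holds in $\HH_c(\C)$.
\end{remark}

\section{Discrete cases}
In this section, we assume that $\C$ is \emph{discrete}, i.e., for any $X,Y$ there are only finitely many isomorphism classes $[L]$ with $\E(Y,X)_L\neq\emptyset$. No enhancement is assumed.

This condition holds if $k$ is finite. It also holds if $k$ is uncountable and algebraically closed and $\C$ has countably many indecomposables. Indeed, over such a field every countable cover of $k^n$ by constructible sets has a finite subcover, and Theorem \ref{cons} applies.

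\begin{theorem}\label{disc}
$(1)$ The free $\M_k$-module with basis $\{v_{\alpha,[X]}\mid\alpha\in\Gamma,\ X\in\C\}$ is an associative unital algebra under
$$v_{\alpha,[X]}*v_{\beta,[Y]}=\LL^{\hat c(X,\alpha;Y,\beta)}\sum_{[L],\,\gamma}[\E(Y,X)_{L,\gamma}]\,v_{\alpha+\beta+\gamma,[L]}.$$

$(2)$ Let $c$ be a weight, for example \eqref{euler} if $\C$ is right locally homologically finite. The free $\M_k$-module with basis $\{e_{[X]}\mid X\in\C\}$ is an associative unital algebra under
$$e_{[X]}*e_{[Y]}=\LL^{c(X,Y)}\sum_{[L]}[\E(Y,X)_L]\,e_{[L]}.$$
\end{theorem}
\begin{proof}
By Theorem \ref{cons} and discreteness, the nonempty sets $\E(Y,X)_{L,\gamma}$ form a partition of $\E(Y,X)$. So the trivial atlas is complete, and all its labelled families are piecewise constant. The map
$$[S,X,\alpha]\mapsto\sum_{[L],\,\gamma}[\{s\mid X_s\cong L,\ \alpha_s=\gamma\}]\,v_{\gamma,[L]}$$
respects (a)--(c) and is inverse to $v_{\gamma,[L]}\mapsto[{\rm pt},L,\gamma]$. It takes \eqref{prod} to the formula in (1). The same applies without labels, since any weight is constructible on piecewise constant families. Now use Theorem \ref{main}.
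\end{proof}

Any ring homomorphism out of $\M_k$ gives a specialization. For $k=\mathbb R$, the Euler characteristic with compact supports gives a Hall algebra at $\LL=-1$. For $k=\mathbb C$, we can pass to the limit $\LL\to1$. Let $\chi_{XY}^L$ be the Euler characteristic of $(\E(Y,X)_L\setminus\{0\})/\mathbb C^*$.

\begin{corollary}
Let $k=\mathbb C$ and let $c$ be a weight. The free abelian group on the isomorphism classes of $\C$ is a Lie ring under
$$\{e_{[X]},e_{[Y]}\}=\big(c(X,Y)-c(Y,X)\big)e_{[X\oplus Y]}+\sum_{[L]}(\chi_{XY}^L-\chi_{YX}^L)\,e_{[L]}.$$
\end{corollary}
\begin{proof}
The Hodge--Deligne polynomial gives a homomorphism $\M_{\mathbb C}\to\ZZ[t^{\pm1}]$ with $\LL\mapsto t^2$, whose value at $t=1$ is the Euler characteristic. Apply it to Theorem \ref{disc}(2). The class of $\E(Y,X)_L\setminus\{0\}$ is $\LL-1$ times the class of its projectivization. So all commutators are divisible by $t^2-1$. Divide by $t^2-1$ and put $t=1$.
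\end{proof}

\section{Algebraic cases}
In this section, we assume that $\C$ is \emph{algebraic}, i.e., it is an extension-closed subcategory of $H^0(\mathscr B)$ for a pretriangulated dg $k$-category $\mathscr B$, with $\E(Y,X)=H^1\mathscr B(Y,X)$. For example, an exact category is extension-closed in its bounded derived category. For $X,Y\in\C$ and $i\neq0,1$, the spaces $H^i\mathscr B(X,Y)$ may be infinite dimensional.

We may assume that $\mathscr B$ contains its one-sided twisted complexes \cite{BK}, and that $\C$ is closed under isomorphisms. Given $X_1,\dots,X_n\in\C$ and a finite dimensional subspace $Q\subseteq\bigoplus_{i<j}\mathscr B^1(X_j,X_i)$, set
$$S=\{x\in Q\mid dx+x^2=0\}.$$
This is a closed subset of $Q$. The twisted complex $X_x=(\bigoplus_iX_i,x)$ is an iterated extension of the $X_i$, so it lies in $\C$. We take all the maps $x\mapsto X_x$ as charts.

\begin{lemma}\label{hpl}
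Let $x\mapsto X_x$ and $y\mapsto Y_y$ be two charts, and let $C=\bigoplus_{i,j}\mathscr B(X_i,Y_j)$. The spaces $(X_x,Y_y)$ and $\E(X_x,Y_y)$ form bundles with the following property. Over any constructible base, a section is constructible if and only if it is represented by a constructible family of cocycles in a finite dimensional subspace of $C$.
\end{lemma}
\begin{proof}
The two spaces are $H^0$ and $H^1$ of the complex $(C,d+\tau)$, where $\tau(\phi)=y\phi-(-1)^{|\phi|}\phi x$. The operator $\tau$ strictly increases $i-j$. Let $H=H^*(C,d)$. On each summand choose a contraction $\iota:H\to C$, $\pi:C\to H$, $h:C\to C$, with
$$\pi\iota=1,\qquad\iota\pi-1=dh+hd,\qquad h\iota=0,\qquad\pi h=0,\qquad h^2=0.$$
The sum $\sigma=\sum_{r\ge0}(\tau h)^r\tau$ has a bounded number of nonzero terms. By the perturbation lemma \cite{Cr}, $d'=\pi\sigma\iota$ is a differential on $H$, and
$$\iota'=\iota+h\sigma\iota,\qquad\pi'=\pi+\pi\sigma h$$
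are homotopy inverse chain maps between $(H,d')$ and $(C,d+\tau)$. Each of $d'$, $\iota'$ and $\pi'$ is a polynomial in the coordinates of $(x,y)$, whose coefficients are finitely many fixed operators.

The spaces $H^0$ and $H^1$ are finite dimensional. So $d':H^{-1}\to H^0$ factors through a fixed finite dimensional quotient of $H^{-1}$, and $d':H^1\to H^2$ takes values in a fixed finite dimensional subspace. By Lemma \ref{lin}(1), the cohomology of $(H,d')$ in degrees $0$ and $1$ forms bundles. On a finite dimensional subspace, $\iota'$ and $\pi'$ take values in a fixed finite dimensional subspace and depend polynomially on $(x,y)$. This gives the description of the sections.
\end{proof}

\begin{theorem}\label{alg}
These charts form a complete atlas, on which every weight is constructible. Hence $\widehat\HH(\C)$ is an associative unital algebra for every algebraic $\C$. So is $\HH_c(\C)$ for every weight $c$, in particular for \eqref{euler} if $\C$ is right locally homologically finite.
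\end{theorem}
\begin{proof}
The charts with $n=1$ contain all objects. Composition of cocycles is a fixed bilinear map. So composition and the actions on $\E$ are constructible by Lemma \ref{hpl}, and we have an atlas.

Let $\delta$ be a constructible section of $\E(Y,X)$. After a partition, $X$ and $Y$ are given by constructible maps $x$ and $y$ to two charts. By Lemma \ref{hpl}, $\delta$ is represented by a constructible map $w$ to a finite dimensional subspace of $\bigoplus\mathscr B^1(Y_j,X_i)$, with $dw+xw+wy=0$. Then $\left(\begin{smallmatrix}x&w\\0&y\end{smallmatrix}\right)$ is a constructible map to a chart for the concatenated list of the $X_i$ and $Y_j$. The corresponding twisted complexes are middle terms of $\delta$. So the atlas is complete.

If $n>1$, then $X_x$ is an extension of $X_n$ by a shorter twisted complex, and its class is constructible in $x$. By \eqref{weight} and induction on the lengths of both twisted complexes, $c(X_x,Y_y)$ is constructible. Theorem \ref{main} now finishes the proof.
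\end{proof}

\section{Comparisons with known Hall algebras}
\begin{proposition}
Let $k=\mathbb F_q$.

$(1)$ The algebra of Theorem \ref{disc}$(1)$ is the algebra of \cite[Theorem 1.2(2)]{CDX}.

$(2)$ If $\C$ is right locally homologically finite and $c$ is the weight \eqref{euler}, then the algebra of Theorem \ref{disc}$(2)$, tensored with $\mathbb Q$, is the Hall algebra of \cite[Definition 4.1]{WWZ}.
\end{proposition}
\begin{proof}
Here $\LL=q$ and $[S]=|S|$, so (1) holds by definition. For (2), put $a_X=|\Aut X|\,|\End X|^{-1}q^{-c(X,X)}$. By \cite[Proposition 3.6]{WWZ}, the structure constants of the algebra of \cite{WWZ} in its basis $u_{[X]}$ are
$$F_{XY}^L=q^{c(X,Y)}\,|\E(Y,X)_L|\,\frac{a_L}{a_Xa_Y}.$$
So $e_{[X]}\mapsto a_Xu_{[X]}$ is an isomorphism.
\end{proof}

\begin{proposition}
If $\C$ is both discrete and algebraic, then the algebras of Theorems \ref{disc} and \ref{alg} coincide. In particular, they do not depend on $\mathscr B$.
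\end{proposition}
\begin{proof}
By induction on $n$, each chart of Section 7 meets finitely many isomorphism classes. By Lemma \ref{choose}(1), each family is then constructibly isomorphic to a piecewise constant one. These isomorphisms identify the bundles of extensions with those of the trivial atlas. Hence they identify the labelled families, the relations and the products.
\end{proof}

\begin{remark}
We do not know whether every $\C$ has a complete atlas. By Theorem \ref{main}, this would give a motivic Hall algebra in all cases. What is missing, when $\C$ is neither discrete nor algebraic, is an algebraic structure on the morphisms and extensions between middle terms which vary continuously.
\end{remark}

\end{document}
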